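# A short proof of the Bober–Goldmakher nonresidue theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bober and Goldmakher showed that improving the Pólya–Vinogradov inequality for even characters gives an explicit bound for the least nonresidue of odd characters. We give a short proof, with the same constant, using only Gauss sums, the Fejér kernel and Mertens' estimates. It also reduces the error in their key inequality from $O(\sqrt\ell)$ to $O(1)$. The original argument tacitly assumes that no prime below the least nonresidue divides the conductor. We treat all conductors, with an Euler factor that equals $1$ under this assumption, and we show that the key inequality is false without that factor.

## 1. Introduction

For a nonprincipal character $\chi \pmod q$ write

$$S_\chi(t)=\sum_{n\le t}\chi(n),\qquad M(\chi)=\max_{t\le q}|S_\chi(t)|,\qquad n_\chi=\min\{n\ge1:\chi(n)\ne0,1\}.$$

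Throughout, $p$ denotes a prime, $e(t)=e^{2\pi it}$, and

$$c=\frac{\pi}{2(\sqrt e-1)}.$$

Let $f$ be a positive function, nondecreasing for large arguments, and consider the hypothesis

$$M(\chi)\le \sqrt q\,\frac{\log q}{f(q)}\quad\text{for all even primitive }\chi\ (\mathrm{mod}\ q)\text{ of order }g. \tag{H}$$

The main theorem of Bober and Goldmakher [BG, Theorem 1] says that (H) implies

$$n_\xi\ll\exp\Big(c\sqrt3\,\frac{\log k}{f(k)}\Big) \tag{1}$$

for odd primitive $\xi\pmod k$ of order $g$ with $3\nmid k$. They deduce it from [BG, Theorem 3], which says that

$$\log n_\xi\le c\,\frac{M(\xi\psi)}{\sqrt k}+O(\sqrt\ell) \tag{2}$$

for odd primitive $\xi \pmod k$ and $\psi\pmod\ell$ with $(k,\ell)=1$.

### Previous proofs

The proof in [BG] combines Pólya's truncated Fourier expansion, two lemmas of Goldmakher and Lamzouri [GL1, GL2] on maxima of trigonometric sums, an asymptotic formula for smooth numbers, and a sieving step that is left to the reader.

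Granville and Mangerel [GM, Corollary 2] recover the constant $c$ for Legendre symbols with a large least nonresidue. They use a structure theorem for large character sums, together with the same smooth-number and sieve estimates. The extensions to short character sums in [FG] and [Ma] reuse the Fourier argument of [BG]. I know of no proof simpler than the original.

The zero-free half-plane $\operatorname{Re}s>7/8$ reported in 2026 (see [Z] and its references) bounds $n_\xi$ by a power of $\log k$. That much deeper result is not used here. It does not supersede (1), which under the conjectured form of (H) gives $n_\xi\ll(\log k)^{1.38}$.

### Results

For $\xi \pmod k$ and $y\ge2$ put

$$\kappa(y)=\prod_{p\mid k,\ p<y}\Big(1-\frac1p\Big)^{-1}.$$

**Theorem A.** *Assume* (H). *Let $\xi \pmod k$ be odd and primitive of order $g$, with $3\nmid k$. Then for $2\le y\le n_\xi$,*

$$\log y\le\kappa(y)\Big(c\sqrt3\,\frac{\log k}{f(k)}+O_f(1)\Big).$$

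**Theorem B.** *Let $\xi \pmod k$ and $\psi \pmod \ell$ be odd and primitive, with $(k,\ell)=1$. Then for $2\le y\le n_\xi$,*

$$\log y\le c\,\kappa(y)\,\frac{M(\xi\psi)}{\sqrt k}+O(1),$$

*with an absolute implied constant.*

### Relation to the printed statements

The proof in [BG] uses the assertion that $\xi(n)=1$ whenever all prime factors of $n$ lie below $n_\xi$. Since $\xi$ vanishes at primes dividing $k$, this is the assumption

$$\text{no prime }p<n_\xi\text{ divides }k. \tag{$*$}$$

It is automatic for prime $k$, and it is equivalent to $\kappa(n_\xi)=1$.

- Under $(*)$, taking $y=n_\xi$ gives exactly (1), and gives (2) with error $O(1)$.
- For every $k$, the same two bounds hold if $n_\xi$ is read as the least $n$ with $\xi(n)\ne1$, because this choice of $y$ has $\kappa(y)=1$.

So we recover the theorem in the full strength that the original argument establishes.

The statements in [BG] are printed without $(*)$. In that generality (2) is false, as §5 shows. When $(*)$ fails, I prove (1) only with the factor $\kappa(n_\xi)$ as in Theorem A. The argument of [BG] does not remove this factor, and I do not know whether it can be removed from Theorem A.

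## 2. Proof of Theorem B

We use three textbook facts; see [MV, Chapters 2 and 9] for the first and third.

**Gauss sums.** If $\chi \pmod q$ is primitive, then $\sum_{a=1}^q\chi(a)e(an/q)=\bar\chi(n)\tau(\chi)$ for every integer $n$, and $|\tau(\chi)|=\sqrt q$.

**The Fejér kernel.** For real $N>0$, the function

$$K_N(t)=\sum_{|n|\le N}\Big(1-\frac{|n|}N\Big)e(nt)$$

is nonnegative and has integral $1$ over a period. Indeed, $NK_N(t)$ equals $|\sum_{j=1}^Ne(jt)|^2$ at integers $N$, and is linear in $N$ between consecutive integers.

**Mertens' estimates.** For $2\le y\le N$,

$$\sum_{y\le p\le N}\frac1p=\log\frac{\log N}{\log y}+O\Big(\frac1{\log y}\Big),\qquad \sum_{y\le p\le N}\frac{\log p}p=\log\frac Ny+O(1).$$

Put $\chi=\xi\psi$, a primitive character modulo $q=k\ell$.

### Step 1. One integral

For $N>0$ define

$$A(N)=\sum_{\substack{n\le N\\ (n,\ell)=1}}\xi(n)\Big(\frac1n-\frac1N\Big)$$

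and

$$P(t)=\sum_{a=1}^{\ell}\bar\psi(a)K_N\Big(t+\frac a\ell\Big)=\tau(\bar\psi)\sum_{1\le|n|\le N}\psi(n)\Big(1-\frac{|n|}N\Big)e(nt).$$

The first expression shows that $\int_0^1|P|\le\varphi(\ell)$. For $n\neq0$,

$$\int_0^1S_\chi(qt)e(nt)\,dt=\sum_{a=1}^q\chi(a)\,\frac{1-e(an/q)}{2\pi in}=-\frac{\tau(\chi)\bar\chi(n)}{2\pi in}.$$

The function $\bar\chi(n)\psi(n)=\bar\xi(n)\mathbf 1_{(n,\ell)=1}$ is odd. Pairing $n$ with $-n$ therefore gives

$$\int_0^1S_\chi(qt)P(t)\,dt=-\frac{\tau(\chi)\tau(\bar\psi)}{\pi i}\,\overline{A(N)}.$$

The left side has modulus at most $\varphi(\ell)M(\chi)$, and $|\tau(\chi)\tau(\bar\psi)|=\ell\sqrt k$. Hence

$$|A(N)|\le\frac{\varphi(\ell)}{\ell}\cdot\frac{\pi M(\chi)}{\sqrt k}\qquad\text{for every }N>0. \tag{3}$$

### Step 2. Restoring the missing primes

Let $F$ be the completely multiplicative function with $F(p)=1$ for $p<y$ and $F(p)=\xi(p)$ for $p\ge y$. If $\kappa(y)=1$, then $F$ is just $\xi$.

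Let $\mathcal P$ consist of the primes dividing $\ell$ and the primes $p<y$ dividing $k$. Write each $n$ uniquely as $dm$, where $d$ is composed of primes in $\mathcal P$ and $m$ has no prime factor in $\mathcal P$. Since $y\le n_\xi$, we have $F(m)=\xi(m)$. Moreover, only integers with no prime factor in $\mathcal P$ contribute to $A$. Thus

$$\sum_{n\le N}F(n)\Big(\frac1n-\frac1N\Big)=\sum_d\frac{F(d)}d\,A\Big(\frac Nd\Big).$$

Now $\sum_d1/d=\prod_{p\in\mathcal P}(1-1/p)^{-1}=\kappa(y)\,\ell/\varphi(\ell)$. Applying (3) to each term gives

$$\Big|\sum_{n\le N}\frac{F(n)}n\Big|\le\kappa(y)\,\frac{\pi M(\chi)}{\sqrt k}+1. \tag{4}$$

### Step 3. Vinogradov's trick

We have $|F|\le1$, and $F(n)=1$ unless $n$ has a prime factor $p\ge y$. So

$$\operatorname{Re}F(n)\ge1-2\sum_{p\mid n,\ p\ge y}1.$$

Take $N=y^{\sqrt e}$, so that $\sum_{y\le p\le N}2/p=1+O(1/\log y)$. Using $\log x\le\sum_{n\le x}1/n\le1+\log x$ for $x\ge1$, we obtain

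$$
\begin{aligned}
\operatorname{Re}\sum_{n\le N}\frac{F(n)}n
&\ge\log N-\sum_{y\le p\le N}\frac2p\,(1+\log N-\log p)\\
&=2\sum_{y\le p\le N}\frac{\log p}p+O(1)\\
&=2(\sqrt e-1)\log y+O(1).
\end{aligned}
$$

Comparing this with (4) proves Theorem B. ∎

## 3. Proof of Theorem A

Take $\psi=(\frac{\cdot}{3})$. The order $g$ is even because $\xi(-1)=-1$. As $3\nmid k$, the character $\xi\psi$ is even and primitive modulo $3k$, of order $\operatorname{lcm}(g,2)=g$.

Choose $x_0$ so that $f$ is nondecreasing on $[x_0,\infty)$. For $k\ge x_0$, hypothesis (H) gives

$$\frac{M(\xi\psi)}{\sqrt k}\le\sqrt3\,\frac{\log 3k}{f(3k)}\le\sqrt3\,\frac{\log k}{f(k)}+\frac{\sqrt3\log3}{f(x_0)}.$$

Insert this in Theorem B. The finitely many characters with $k<x_0$ are absorbed in the error term. ∎

## 4. What is simpler, and what is borrowed

The plan of twisting by $\psi$ and applying Vinogradov's trick to a logarithmic sum is due to Bober and Goldmakher. The use of the Fejér kernel goes back to Paley [Pa], and averaging over the points $a/\ell$ appears in [GL1, GL2]. Counting multiples of large primes is Vinogradov's own form of his trick. The factorisation in Step 2 is standard; compare [GS, Lemma 4.4], which removes coprimality conditions with an error term.

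The new point is to organise the proof around (3), which has no error term and holds at every scale $N$. It can therefore be summed over the scales $N/d$, and the factor $\varphi(\ell)/\ell$ cancels exactly. The modulus $\ell$ disappears before any asymptotic estimate is made.

| In [BG] | Here |
|---|---|
| Pólya's expansion with its truncation error, and two lemmas on maxima of trigonometric sums | One exact integral |
| Sieving by $\ell$ in the harmonic and smooth-number sums | One convolution identity |
| The asymptotic formula for smooth numbers, and partial summation | A union bound and Mertens' estimates |
| Differentiating $\log x/f(x)$ | Monotonicity of $f$ |

## 5. Why (2) needs a correction when $(*)$ fails

This section is not used in the proofs above.

**Proposition C.** *Let $\psi=(\frac{\cdot}{3})$. For every large $y$ there is an odd primitive quadratic character $\xi \pmod k$, with $3\nmid k$, such that $n_\xi>y$ and $M(\xi\psi)\le2\sqrt k$.*

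We use two published results. First, Pólya's expansion [MV, (9.19)] gives, for even primitive quadratic $\chi \pmod q$ and $Z\ge1$,

$$M(\chi)\le\frac{\sqrt q}\pi\max_\alpha\Big|\sum_{n\le Z}\frac{\chi(n)e(n\alpha)}n\Big|+O\Big(1+\frac{q\log q}Z\Big). \tag{5}$$

Second, write $\chi_d$ for the Kronecker symbol and $P^+(n)$ for the largest prime factor of $n$. Lamzouri's theorem [La, Theorem 2.1, with $A=1$] implies the following. Let $y$ be large, let $x$ be large in terms of $y$, and put $Z=x^{21/40}$. If $h$ is completely multiplicative and $|h|\le1$, then

$$\max_\alpha\Big|\sum_{\substack{n\le Z\\ P^+(n)>y}}\frac{h(n)\chi_d(n)e(n\alpha)}n\Big|\le e^\gamma \tag{6}$$

for all but $O(xe^{-y/(3\log y)})$ fundamental discriminants $|d|\le x$.

*Proof of Proposition C.* Let $\eta$ be an odd primitive quadratic character of conductor $m=8\prod_{5\le p\le y}p$. It exists because there are primitive quadratic characters modulo $8$ of both parities. Put $h=\eta\psi$, which vanishes at every prime $p\le y$.

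Consider the squarefree integers $d>1$ with

$$d\equiv1\ (\mathrm{mod}\ 4),\qquad d\equiv\eta(3)\ (\mathrm{mod}\ 3),\qquad(d,m)=1.$$

They are fundamental discriminants, and they have density

$$\frac1{12}\prod_{5\le p\le y}\Big(1-\frac1p\Big)\prod_{p>y}\Big(1-\frac1{p^2}\Big)\gg\frac1{\log y}.$$

So for fixed large $y$ and all large $x$, some such $d\in(x/2,x]$ satisfies (6).

The character $\xi=\eta\chi_d$ is odd, quadratic and primitive modulo $k=md$, and $3\nmid k$. We have $\xi(3)=1$, and $\xi(p)=0$ for all other $p\le y$. Hence $n_\xi>y$.

Apply (5) to $\xi\psi=h\chi_d$, with $q=3k\asymp_y x$. Every nonzero term with $n>1$ has $P^+(n)>y$. So (6) gives, as $x\to\infty$,

$$M(\xi\psi)\le\Big(\frac{\sqrt3\,(1+e^\gamma)}\pi+o(1)\Big)\sqrt k.$$

The constant is $1.53\ldots<2$. ∎
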